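\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[UKenglish]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Analyticity of the affinity dimension]{An elementary proof of the
analyticity of the affinity dimension for planar matrices which preserve a cone}
\author{Claude}
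\date{Autonomous unpublished manuscript}

\begin{abstract}
Jurga and Morris proved that the sub-additive pressure and the affinity
dimension of a planar affine iterated function system are locally analytic in
the matrix coefficients, provided that the linear parts are irreducible and
strictly preserve a common cone. We give a short, self-contained proof which
uses no spectral theory and does not need irreducibility. A single quadratic
inequality, preserved under iteration, shows that the finite sums which
approximate the pressure have no zeros on a fixed complex neighbourhood of the
parameters. Montel's theorem then gives analyticity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\I=\{1,\dots,|\I|\}$, and for each $i\in\I$ let
$S^{(i)}(x)=A^{(i)}x+b^{(i)}$ be an invertible affine map of $\R^2$. If these
maps are contractions in some common norm, they form an \emph{iterated function
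system}, and exactly one non-empty compact set $F$ satisfies
$F=\bigcup_{i}S^{(i)}(F)$. Such sets are called \emph{self-affine}. For
well-separated similarities with ratios $r_i$, the dimension of $F$ solves
$\sum_i r_i^s=1$ and is therefore analytic in the ratios. For general affine
maps the corresponding equation involves a limit, and its regularity is much
less evident.

Let $\alpha_1\geq\alpha_2>0$ be the singular values of an invertible $2\times2$
matrix $A$, so that $\alpha_1$ is the Euclidean operator norm $\norm{A}$. The
\emph{singular value function} $\phi^s(A)$ equals $\alpha_1^s$ for
$0\leq s\leq1$, equals $\alpha_1\alpha_2^{s-1}$ for $1\leq s\leq2$, and equals
$(\alpha_1\alpha_2)^{s/2}$ for $s\geq2$. Given a tuple $\A=(A^{(i)})_{i\in\I}$
of invertible matrices and a word $\bi=(i_1,\dots,i_n)$, put
$A^{(\bi)}=A^{(i_1)}\cdots A^{(i_n)}$. Since $\phi^s$ is submultiplicative, the
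\emph{sub-additive pressure}
\[
P_\A(s)=\lim_{n\to\infty}\Big(\sum_{\bi\in\I^n}\phi^s(A^{(\bi)})\Big)^{1/n}
\]
exists. When the matrices contract a common norm, the equation $P_\A(s)=1$ has a
unique solution, the \emph{affinity dimension} $\dim\A$. These notions are due
to Falconer \cite{falconer}, who showed that $\dim\A$ bounds the Hausdorff
dimension of $F$ from above and gives its value in generic situations.
B\'ar\'any, Hochman and Rapaport \cite{bhr} established equality under explicit
separation, irreducibility and non-compactness hypotheses.

Continuity of $\A\mapsto\dim\A$ was proved by Feng and Shmerkin \cite{fsh}, and
again by Morris \cite{morris}. Fraser \cite{fraser} studied analyticity in $s$
for triangular matrices. Our subject is the theorem of Jurga and Morris
\cite{jm} on analyticity in the matrices themselves. As in their paper, a
\emph{cone} is a convex, relatively closed set $\cC\subset\R^2\setminus\{0\}$
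which has interior points and is invariant under positive scalars. A matrix
\emph{strictly preserves} $\cC$ if it maps $\cC$ into the interior of $\cC$. For
$\bt\in\C^{4|\I|}$ we write
\[
A_\bt^{(k)}=\begin{pmatrix}t_{4k-3}&t_{4k-2}\\ t_{4k-1}&t_{4k}\end{pmatrix},
\qquad \A_\bt=(A_\bt^{(k)})_{k\in\I},
\]
and we set $P(s,\bt)=P_{\A_\bt}(s)$ when these matrices are real and invertible.

\begin{thm}[Main theorem]\label{main}
Let $\bt_0\in\R^{4|\I|}$ be such that the matrices of $\A_{\bt_0}$ are
invertible and strictly preserve a common cone, and let
$s_0\in(0,1)\cup(1,2)$. Then there are open neighbourhoods $U'\subset\R$ of
$s_0$ and $U\subset\R^{4|\I|}$ of $\bt_0$ such that $P$ is real analytic on
$U'\times U$. If in addition the matrices contract a common norm and
$s_0=\dim\A_{\bt_0}$, then $U$ can be chosen so that $\bt\mapsto\dim\A_\bt$ is
real analytic on $U$.
\end{thm}

This contains the main theorem of \cite{jm}, where it is also assumed that
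$\bt_0\in(-1,1)^{4|\I|}$ and that the matrices have no common invariant line.
The corollaries on Hausdorff and box dimension which are drawn there from
\cite{bhr} follow as before. Strict preservation of the cone is the standing
hypothesis of \cite{jm}, although the word `strictly' is not repeated in the
statement of the theorem. Remark \ref{strict} shows that it cannot be omitted.

The proof in \cite{jm} identifies $P(s,\bt)$ with an eigenvalue of a transfer
operator on a Hardy space. It needs compactness of the operator, the
Krein--Rutman theorem, power series expansions of the operator in each
parameter, two perturbation theorems and Hartogs's theorem. Morris \cite{fast}
obtains a simple leading eigenvalue for related operators in every dimension.
One can also combine the analytic dependence of dominated splittings
\cite{ruelle79,bps} with the analyticity of the pressure of H\"older potentials
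\cite{ruelle78}, or appeal to Rugh's complex Perron--Frobenius theory
\cite{rugh}. Each of these routes depends on a spectral gap theorem. The proof
below never constructs an eigenvalue or an eigenfunction, and it uses only
continuity of the transfer operator in the parameters. The tools required are
the maximum principle, Schwarz's lemma, Montel's theorem and the implicit
function theorem in finite dimensions.

Several of the ideas are borrowed. The transfer operator is essentially an
iterate of the one in \cite{jm}, written in other coordinates, and the last
step, from the pressure to the dimension, is the same as there. Deducing
analyticity from the absence of zeros goes back to Yang and Lee \cite{yl}, and
excluding zeros by an inductive control of angles is a familiar technique for
partition functions \cite{barvinok}. Our invariant inequality is modelled on
Rugh's complex cone
$\{u\in\C^n:\re(u_i\overline{u_j})\geq0\text{ for all }i,j\}$ from \cite{rugh};
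see also \cite{dubois}. Approximating a transfer operator by freezing a function
on each cylinder is standard. What we add is the observation that, for this
approximation, a quantitative form of Rugh's inequality can be checked in a few
lines, and that this check already proves the theorem.

\section{Preliminaries}

Fix $(s_0,\bt_0)$ as in Theorem \ref{main}. A cone is a sector of angle less
than $\pi$, so a change of basis turns the given cone into
\[
\cC=\{(x,y)\neq(0,0):|y|\leq x\}.
\]
Conjugating all the matrices by a fixed matrix is an invertible linear change of
the variable $\bt$. It alters $\phi^s$ by a bounded factor, and so leaves the
pressure unchanged. We therefore assume that $\A_{\bt_0}$ strictly preserves
this particular cone.

Let $V$ be whichever of $(0,1)$ and $(1,2)$ contains $s_0$. For $s\in\C$ put
$(\sigma,\tau)=(s,0)$ in the first case and $(\sigma,\tau)=(2-s,s-1)$ in the
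second. For $s\in V$ we then have
\[
\phi^s(A)=|\det A|^\tau\norm{A}^\sigma,\qquad 0<\sigma<1 .
\]

\subsection{Bounded analytic functions}

Let $D$ be the open unit disc, and let $H^\infty$ be the space of bounded
holomorphic functions on $D$ with the supremum norm $\norm{\cdot}_\infty$. We
need two classical forms of Schwarz's lemma. For the second, which is associated
with Landau and Toeplitz, see \cite{burckel}.

\begin{lma}\label{schwarz}
Let $f\in H^\infty$, $0<r<1$ and $|x|,|y|\leq r$. Then
\begin{enumerate}[(a)]
\item $|f(z)-f(x)|\leq 2(1-r)^{-1}\norm{f}_\infty|z-x|$ for all $z\in D$;
\item $|f(x)-f(y)|\leq r\diam f(D)$.
\end{enumerate}
\end{lma}

\begin{proof}
Part (a) is trivial if $|z-x|\geq1-r$. Otherwise it is Schwarz's lemma for
$f-f(x)$ on the disc with centre $x$ and radius $1-r$. For (b), the function
$z\mapsto f(zx/r)-f(zy/r)$ vanishes at $0$ and is bounded by $\diam f(D)$ on
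$D$. Apply Schwarz's lemma at $z=r$.
\end{proof}

\subsection{Transfer operator}

Let $\Omega$ be the open set of complex matrices
$A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ such that
\[
\re\big((\det A)^2\big)>0,\qquad \re(a+bz)>0,\qquad |c+dz|<|a+bz|
\qquad\text{for all }z\in\overline D.
\]
For $A\in\Omega$ and $s\in\C$ define, using principal branches,
\[
T_A(z)=\frac{c+dz}{a+bz},\qquad
\psi_{A,s}(z)=\big((\det A)^2\big)^{\tau/2}(a+bz)^\sigma .
\]
Then $T_A(\overline D)\subset D$. Both expressions are holomorphic in $(A,s,z)$
on $\Omega\times\C\times D$ and continuous on $\Omega\times\C\times\overline D$.
In particular $T_A$ and $\psi_{A,s}$ depend continuously on $(A,s)$ as elements
of $H^\infty$.

\begin{lma}\label{real}
A real matrix $A$ lies in $\Omega$ if and only if it is invertible and strictly
preserves $\cC$. In that case $|b|<a\leq\norm{A}\leq2a$.
\end{lma}

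\begin{proof}
The matrix strictly preserves $\cC$ exactly when it sends both vectors
$(1,\pm1)$ into the interior, that is, when
\begin{equation}\label{cone}
|c+d|<a+b\quad\text{and}\quad|c-d|<a-b.
\end{equation}
If $A\in\Omega$ then $A$ is invertible, and taking $z=\pm1$ gives \eqref{cone}.
Conversely, suppose that $A$ is invertible and satisfies \eqref{cone}. Then
$|b|<a$, so $\re(a+bz)>0$ on $\overline D$. On the unit circle,
$|a+bz|^2-|c+dz|^2$ is an affine function of $\re z$ which is positive at
$z=\pm1$. Thus $|T_A|<1$ on the circle, hence on $\overline D$ by the maximum
principle, and $A\in\Omega$. Finally, adding the inequalities \eqref{cone} gives
$|c|,|d|<a$. So $a$ is the entry of largest modulus, and $a\leq\norm{A}\leq2a$.
\end{proof}

The real matrices in $\Omega$ therefore form a semigroup, which contains every
$A_{\bt_0}^{(\bi)}$. For two such matrices $A,B$, the identity
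$A(1,z)^\top=(a+bz)(1,T_A(z))^\top$ gives
\begin{equation}\label{cocycle}
T_{AB}=T_A\circ T_B,\qquad
\psi_{AB,s}(x)=\psi_{A,s}(T_B(x))\,\psi_{B,s}(x)\quad\text{for }-1<x<1.
\end{equation}

Given $N\geq1$, and $(s,\bt)$ such that $A_\bt^{(\bi)}\in\Omega$ for all
$\bi\in\I^N$, we define an operator on $H^\infty$ and a sequence of numbers by
\[
\cL_{s,\bt}f=\sum_{\bi\in\I^N}\psi_{A_\bt^{(\bi)},s}\cdot
\big(f\circ T_{A_\bt^{(\bi)}}\big),
\qquad Z_n(s,\bt)=(\cL_{s,\bt}^n\one)(0).
\]
Each $Z_n$ is holomorphic in $(s,\bt)$, being built from finitely many sums,
products and compositions of holomorphic functions. If $\bt$ is real and
$s\in V$, then \eqref{cocycle} shows that $Z_n(s,\bt)$ is the sum of
$\psi_{A_\bt^{(\bi)},s}(0)$ over $\bi\in\I^{nN}$. By Lemma \ref{real}, each term
lies between $\frac12\phi^s(A_\bt^{(\bi)})$ and $\phi^s(A_\bt^{(\bi)})$. For such
$(s,\bt)$ we conclude that
\begin{equation}\label{limit}
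Z_n(s,\bt)>0\qquad\text{and}\qquad
\lim_{n\to\infty}Z_n(s,\bt)^{1/(nN)}=P(s,\bt).
\end{equation}

\section{Proofs of results}

Our aim is to find a complex neighbourhood of $(s_0,\bt_0)$ on which no $Z_n$
vanishes. We first show that, for large $N$, the operator $\cL_{s,\bt}$ is close
to a fixed operator $\cM$ whose weights are positive on an interval $J$. We then
consider functions whose values on $J$ make acute angles with one another. The
operator $\cM$ preserves this property with a margin which does not depend on
$N$, and that margin absorbs the error of approximation.

Choose $r\in(0,1)$ such that $\norm{T_A}_\infty\leq r$ for each of the matrices
$A$ of $\A_{\bt_0}$, and put
\[
J=[-r,r],\qquad \delta=1-r.
\]
For a non-empty word $\bi$ and $A=A_{\bt_0}^{(\bi)}$, write
\[
T_\bi=T_A,\qquad \psi_\bi=\psi_{A,s_0},\qquad x_\bi=T_\bi(0)\in J,\qquad
p_\bi=\psi_\bi(0)>0.
\]
We have $\psi_\bi(z)=p_\bi(1+bz/a)^\sigma$, where $b/a\in(-1,1)$ and
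$0<\sigma<1$. Hence, whatever the length of $\bi$,
\begin{equation}\label{weights}
\norm{\psi_\bi}_\infty\leq2p_\bi,\qquad
\psi_\bi(x)\geq\delta p_\bi\quad\text{for }x\in J.
\end{equation}

\subsection{Approximation of the transfer operator}

From now on fix $N$ so large that $8r^N/\delta<\delta^3/144$, and define
\[
\cM f=\sum_{\bi\in\I^N}f(x_\bi)\,\psi_\bi,\qquad p=\sum_{\bi\in\I^N}p_\bi .
\]

\begin{lma}\label{approx}
There is an open ball $W\subset\C^{1+4|\I|}$ centred at $(s_0,\bt_0)$ such that,
for all $(s,\bt)\in W$, the operator $\cL_{s,\bt}$ is defined and
\[
\norm{\cL_{s,\bt}f-\cM f}_\infty\leq\frac{\delta^3}{144}\,p\,\norm{f}_\infty
\qquad\text{for all }f\in H^\infty.
\]
\end{lma}

\begin{proof}
The operator is defined near $(s_0,\bt_0)$ because $\Omega$ is open. For
$A=A_\bt^{(\bi)}$, the term of $\cL_{s,\bt}f-\cM f$ indexed by $\bi$ is
\[
(\psi_{A,s}-\psi_\bi)\cdot(f\circ T_A)+\psi_\bi\cdot\big(f\circ T_A-f(x_\bi)\big).
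\]
By \eqref{weights} and Lemma \ref{schwarz}(a), it follows that
$\norm{\cL_{s,\bt}f-\cM f}_\infty\leq E(s,\bt)\norm{f}_\infty$, where
\[
E(s,\bt)=\sum_{\bi\in\I^N}\Big(\big\|\psi_{A_\bt^{(\bi)},s}-\psi_\bi\big\|_\infty
+\frac{4p_\bi}{\delta}\big\|T_{A_\bt^{(\bi)}}-x_\bi\big\|_\infty\Big).
\]
Lemma \ref{schwarz}(b) gives $\diam(T_\bj\circ T_i)(D)\leq r\diam T_\bj(D)$ for
each word $\bj$ and letter $i$. By induction, $\diam T_\bi(D)\leq2r^N$ for
$\bi\in\I^N$. Thus $E(s_0,\bt_0)\leq8r^Np/\delta<\delta^3p/144$, and the lemma
follows from the continuity of $E$.
\end{proof}

\subsection{Invariance of a complex cone}

Let $K$ be the set of non-zero $f\in H^\infty$ such that
\[
\re\big(f(x)\overline{f(y)}\big)\geq\frac{\delta^2}{64}\norm{f}_\infty^2
\qquad\text{for all }x,y\in J.
\]
Note that $\one\in K$, and that $f(0)\neq0$ for every $f\in K$.

\begin{lma}\label{invariant}
For every $(s,\bt)\in W$ we have $\cL_{s,\bt}K\subset K$.
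\end{lma}

\begin{proof}
Let $f\in K$. All sums below run over $\I^N$. Put
\[
m=\Big|\sum_\bi p_\bi f(x_\bi)\Big|,\qquad
c_{\bi\bj}=\re\big(f(x_\bi)\overline{f(x_\bj)}\big)
\geq\frac{\delta^2}{64}\norm{f}_\infty^2>0.
\]
Expanding the square gives $m^2=\sum_{\bi,\bj}p_\bi p_\bj c_{\bi\bj}$, so
\begin{equation}\label{mass}
m\geq\tfrac18\,\delta p\norm{f}_\infty>0.
\end{equation}

We next estimate $h=\cM f$ in terms of $m$. For $x,y\in J$, \eqref{weights}
gives
\begin{equation}\label{lower}
\re\big(h(x)\overline{h(y)}\big)
=\sum_{\bi,\bj}\psi_\bi(x)\psi_\bj(y)\,c_{\bi\bj}\geq\delta^2m^2 .
\end{equation}
If $u_\bi$ are real numbers with $|u_\bi|\leq2p_\bi$, then
$|\sum_\bi u_\bi f(x_\bi)|^2=\sum_{\bi,\bj}u_\bi u_\bj c_{\bi\bj}\leq4m^2$.
Applying this to the real parts and to the imaginary parts of the numbers
$\psi_\bi(z)$, for $z\in D$, we obtain $\norm{h}_\infty\leq4m$.

Now let $g=\cL_{s,\bt}f$. Lemma \ref{approx} and \eqref{mass} give
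$\norm{g-h}_\infty\leq\delta^2m/18$, and in particular $\norm{g}_\infty\leq5m$.
For $x,y\in J$ we deduce from \eqref{lower} that
\[
\re\big(g(x)\overline{g(y)}\big)
\geq\delta^2m^2-\norm{g-h}_\infty\big(\norm{g}_\infty+\norm{h}_\infty\big)
\geq\frac{\delta^2m^2}{2}\geq\frac{\delta^2}{50}\norm{g}_\infty^2 .
\]
Since $m>0$, this shows that $g\neq0$ and that $g\in K$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Shrink the ball $W$ so that $s\in V$ at each of its real points. By Lemma
\ref{invariant}, $\cL_{s,\bt}^n\one\in K$ for all $n$ and all $(s,\bt)\in W$, so
$Z_n$ has no zeros on $W$. By \eqref{weights} and Lemma \ref{approx},
$\cL_{s,\bt}$ has norm at most $3p$, so $|Z_n|\leq(3p)^n$ on $W$.

As $W$ is simply connected, $Z_n$ has a holomorphic $(nN)$-th root $P_n$ which
is positive at $(s_0,\bt_0)$. The set $W_\R$ of real points of $W$ is connected
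and $Z_n>0$ there, so $P_n$ is the positive root throughout $W_\R$. By
\eqref{limit}, $P_n\to P$ pointwise on $W_\R$. Moreover $|P_n|\leq(3p)^{1/N}$ on
$W$ for all $n$. By Montel's theorem, a subsequence of $(P_n)$ converges locally
uniformly to a holomorphic function on $W$. This function agrees with $P$ on
$W_\R$, so $P$ is real analytic on any product neighbourhood
$U'\times U\subset W_\R$ of $(s_0,\bt_0)$.

Suppose now that $\A_{\bt_0}$ contracts some norm and that $P(s_0,\bt_0)=1$.
There are $C>0$ and $\theta\in(0,1)$ such that
$\norm{A_{\bt_0}^{(\bi)}}\leq C\theta^n$ for all $n$ and $\bi\in\I^n$. Since
$\phi^{s_0+\varepsilon}(A)\leq\norm{A}^\varepsilon\phi^{s_0}(A)$ for
$\varepsilon>0$, we get $P(s_0+\varepsilon,\bt_0)\leq\theta^\varepsilon$, and so
$\partial_sP(s_0,\bt_0)\leq\log\theta<0$. After shrinking $U$, the analytic
implicit function theorem provides an analytic function $\bt\mapsto s(\bt)$ on
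$U$ with $P(s(\bt),\bt)=1$. We may also assume that $\A_\bt$ contracts the same
norm for all $\bt\in U$. Then $s(\bt)=\dim\A_\bt$ by the definition of the
affinity dimension.
\end{proof}

\begin{rem}\label{strict}
The theorem is false if the cone is preserved but not strictly, even for
irreducible matrices. Let $a=\frac13$ and $b=\frac14$, and let $Q(s,\varepsilon)$
be the pressure of the pair
\[
A_\varepsilon=\begin{pmatrix}a&\varepsilon\\ \varepsilon&b\end{pmatrix},\qquad
B=\begin{pmatrix}0&a\\ b&0\end{pmatrix}.
\]
For $\varepsilon=0$ these are invertible contractions which preserve the
positive quadrant and have no common invariant line. Let $0<s<1$ and put
$G(v)=v_1^s+v_2^s$ on that quadrant. The derivative of $x^s$ is at least $s$ on
$(0,1]$, so for small $\varepsilon\geq0$ and $v_1+v_2=1$ we have
\[
G(A_\varepsilon v)+G(Bv)\geq(a^s+b^s)G(v)+s\varepsilon
\geq\big(a^s+b^s+\tfrac12s\varepsilon\big)G(v),
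\]
with equality when $\varepsilon=0$. By homogeneity the inequality between the
outer terms holds on the whole quadrant. We iterate it, noting that
$G(A(1,1)^\top)$ is comparable to $\norm{A}^s$ for non-negative matrices $A$.
This gives $Q(s,0)=a^s+b^s$ and
$Q(s,\varepsilon)\geq Q(s,0)+\frac12s\varepsilon$. In particular the affinity
dimension $s_0$ at $\varepsilon=0$ lies in $(0,1)$. Conjugation by
$\operatorname{diag}(1,-1)$ takes $(A_\varepsilon,B)$ to $(A_{-\varepsilon},-B)$,
so $Q$ is even in $\varepsilon$. Hence $Q(s_0,\cdot)$ is not differentiable
at $0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bhr} B. B\'ar\'any, M. Hochman and A. Rapaport, \emph{Hausdorff
dimension of planar self-affine sets and measures}, Invent. Math. \textbf{216}
(2019), 601--659.

\bibitem{barvinok} A. Barvinok, \emph{Combinatorics and complexity of partition
functions}, Springer, 2016.

\bibitem{bps} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations
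and dominated splittings}, J. Eur. Math. Soc. \textbf{21} (2019), 3343--3414.

\bibitem{burckel} R. B. Burckel, D. E. Marshall, D. Minda, P. Poggi-Corradini
and T. J. Ransford, \emph{Area, capacity and diameter versions of Schwarz's
lemma}, Conform. Geom. Dyn. \textbf{12} (2008), 133--152.

\bibitem{dubois} L. Dubois, \emph{Projective metrics and contraction principles
for complex cones}, J. Lond. Math. Soc. \textbf{79} (2009), 719--737.

\bibitem{falconer} K. J. Falconer, \emph{The Hausdorff dimension of self-affine
fractals}, Math. Proc. Cambridge Philos. Soc. \textbf{103} (1988), 339--350.

\bibitem{fsh} D.-J. Feng and P. Shmerkin, \emph{Non-conformal repellers and the
continuity of pressure for matrix cocycles}, Geom. Funct. Anal. \textbf{24}
(2014), 1101--1128.

\bibitem{fraser} J. M. Fraser, \emph{Remarks on the analyticity of subadditive
pressure for products of triangular matrices}, Monatsh. Math. \textbf{177}
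(2015), 53--65.

\bibitem{jm} N. Jurga and I. D. Morris, \emph{Analyticity of the affinity
dimension for planar iterated function systems with matrices which preserve a
cone}, Nonlinearity \textbf{33} (2020), 1572--1593; arXiv:1904.07699.

\bibitem{morris} I. D. Morris, \emph{An inequality for the matrix pressure
function and applications}, Adv. Math. \textbf{302} (2016), 280--308.

\bibitem{fast} I. D. Morris, \emph{Fast approximation of the affinity dimension
for dominated affine iterated function systems}, Ann. Fenn. Math. \textbf{47}
(2022), 645--694.

\bibitem{ruelle78} D. Ruelle, \emph{Thermodynamic formalism}, Addison-Wesley,
1978.

\bibitem{ruelle79} D. Ruelle, \emph{Analyticity properties of the characteristic
exponents of random matrix products}, Adv. Math. \textbf{32} (1979), 68--80.

\bibitem{rugh} H. H. Rugh, \emph{Cones and gauges in complex spaces: spectral
gaps and complex Perron--Frobenius theory}, Ann. of Math. \textbf{171} (2010),
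1707--1752.

\bibitem{yl} C. N. Yang and T. D. Lee, \emph{Statistical theory of equations of
state and phase transitions. I. Theory of condensation}, Phys. Rev. \textbf{87}
(1952), 404--409.

\end{thebibliography}

\end{document}
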